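# Minimax tests of the Markov hypothesis in partially observed continuous-time models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe a $d$-dimensional function of a stationary continuous-time Markov process at $n$ equally spaced times, and test whether the observed series is Markov of a given order. The alternative is dependence on the entire past, and the latent state space is arbitrary. When the transition densities are bounded above and below and are $s$-smooth in the observed variables, the minimax separation rate is $n^{-2s/(4s+d)+o(1)}$. This is the exponent for testing a single marginal density, so neither the lags nor the latent factors cause a curse of dimensionality. The exponent is approached by polynomial-time tests, and the lower bound holds for elliptic diffusions with one latent factor. For reversible models, the trace of the Chapman–Kolmogorov discrepancy controls all departures from the Markov property. It yields a test with a standard normal null limit and the exact minimax rate.

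## 1. Introduction

Most continuous-time models are Markovian once the state vector is taken large enough. The practical content of the Markov hypothesis is that the recorded variables already form such a state. When a factor is missing, such as a stochastic volatility or a hidden regime, the recorded series typically depends on its entire past. How weak can this dependence be and still be detected from $n$ discrete observations?

Let $\{S_t\}_{t\in\mathbb R}$ be a stationary Markov process on a standard Borel space, with transition function $P_t$ and invariant law $\mu$. No path regularity is required. We observe
$$X_i=\Phi(S_{i\Delta})\in[0,1]^d,\qquad i=1,\dots,n,$$
where the state space, $P_t$ and $\Phi$ are unknown. The interval $\Delta$ is fixed, and we take $\Delta=1$. Writing $p$ for the joint and conditional densities of the observations, we measure departures from the Markov property of order $k$ by
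$$D_k=E\int\bigl|p(z|X_0,X_{-1},\dots)-p(z|X_0,\dots,X_{1-k})\bigr|\,dz,$$
$$I_k=E\log\frac{p(X_1|X_0,X_{-1},\dots)}{p(X_1|X_0,\dots,X_{1-k})}.$$
The second quantity is the log-likelihood per observation lost by the best Markov model of order $k$. Each vanishes exactly when the series is Markov of order $k$, and $D_k^2\le2I_k$ by Pinsker's inequality.

Aït-Sahalia, Fan and Jiang [1] test the Chapman–Kolmogorov equation. For $d=1$ and two derivatives, they obtain power against local violations of size $n^{-2/5}$ in the transition density and $n^{-4/9}$ in the distribution function. That equation does not imply the Markov property [9]. Later tests use conditional characteristic functions at several lags [5, 18, 20], or kernel embeddings of a fixed block of observations [19]. Their power is stated in terms of the moments being tested, or along fixed directions. Minimax rates are known for conditional independence with independent data [16], where some regularity is indispensable [17]. For hidden Markov models with finitely many states, optimal estimation and prediction are studied in [6, 10]. We know of no earlier minimax result for the full Markov hypothesis.

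One might expect such a result to be negative. A generic $s$-smooth density of $L$ observations can be tested only at rate $n^{-2s/(4s+Ld)}$ [2, 11], and here $L$ has to be of order $\log n$. We show that the minimax rate, for both $D_k$ and $I_k^{1/2}$, is nevertheless
$$\delta_n=n^{-2s/(4s+d)}$$
up to a factor $n^{o(1)}$, for all $s>0$, $d\ge1$ and $k\ge1$. When $s=2$ and $d=1$, the exponent $4/9$ thus applies in total variation, uniformly over alternatives, and to all lags at once. For reversible $S$ and $k=1$ we remove the factor $n^{o(1)}$.

Two facts drive the result. Given the states midway between sampling times, the observations are independent, so their joint density has mixed smoothness. Also, a bounded transition density strongly damps all but finitely many directions in the latent space. Proposition 1 combines these facts to place the density of $O(\log n)$ observations near one of polynomially many small linear spaces.

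The proof of that proposition draws on hyperbolic crosses [8], which have been used for testing in, e.g., [12]. It also uses the operator form of hidden Markov likelihoods [13] and a projection expansion in the spirit of [21]. Doubly robust centering was used for Markov tests in [18, 20]. Median-of-means estimation [14] and minimum distance selection [7] are standard.

Section 2 constructs estimators of the transition densities, and Section 3 defines the tests. Section 4 states the assumptions and theorems. Section 5 gives examples, including the least favorable models. The proofs are in Section 6.

## 2. Nonparametric estimation of the forward and backward transition densities

Fix a smoothness $s>0$, a bound $M\ge2$, an order $k\ge1$ and a tolerance $\varepsilon\in(0,1)$. Constants $c,C$ may depend on $(d,s,M,k,\varepsilon)$, but not on $n$ or the model. Put
$$\lambda=\log n,\qquad \eta_n=n^{-s/(2s+d)},\qquad L=\lceil2M^2\lambda\rceil,\qquad B=\lceil\lambda^2\rceil.$$

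We write a block of $L$ consecutive observations as $x=(x_1,\dots,x_L)=(w,y,z)$. Here $z=x_L$, the vector $y$ holds the $k$ preceding values, and $w$ holds the rest. The backward and forward densities are $a(w|y)=p(w,y)/p(y)$ and $b(z|y)=p(y,z)/p(y)$. We cut the sample into such blocks, discard every second one, and divide the others into $3B+2$ groups of $n_0\ge cn/\lambda^3$ blocks each.

Let $\|\cdot\|_{C^s}$ be the Hölder norm on $[0,1]^d$, defined with $\lceil s\rceil-1$ derivatives. Let $\Pi_j$ be the orthogonal projection onto the functions that are polynomials of degree less than $s$ on each dyadic cube of side $2^{-j}$. Its kernel vanishes unless both arguments lie in the same cube, and
$$|\Pi_j(\cdot,\cdot)|\le C2^{jd},\qquad \|f-\Pi_jf\|_\infty\le C2^{-js}\|f\|_{C^s}.\tag{2.1}$$

For a constant $j_0$, set $\Lambda_0=\Pi_{j_0}$ and $\Lambda_l=\Pi_{j_0+l}-\Pi_{j_0+l-1}$ for $l\ge1$. For a multi-index $\ell$, set $\Lambda_\ell=\bigotimes_i\Lambda_{\ell_i}$ and $|\ell|=\sum_i\ell_i$. Let $\mathcal H_J$ be the sum of the ranges of $\Lambda_\ell$ over $\ell\in\mathbb N_0^L$ with $|\ell|\le J$.

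Let $M_1=CM^2$ bound the norm of a product of two functions of $C^s$ norm at most $M$. A *chain function* is a function
$$F(x)=\int\prod_{i=1}^Lm_i(x_i;u_{i-1},u_i)\,\nu(du_0)\cdots\nu(du_L),\tag{2.2}$$
where $\nu$ is any probability measure on a standard Borel space, $m_i\ge1/M_1$, and $\|m_i(\cdot;u,v)\|_{C^s}\le M_1$. The kernel $m_i$ may depend on $i$ only through whether $x_i$ belongs to $w$, $y$ or $z$.

**Proposition 1.** *For every sufficiently large $j_0$ there is $C$ such that the following holds for all large $n$ and all integers $0\le J\le3\lambda$. There is a family $\mathcal L_J$ of at most $n^C$ subspaces of $\mathcal H_J$, each of dimension at most $n^\varepsilon2^{Jd}$, such that every chain function $F$ satisfies*
$$|F-F'|\le n^\varepsilon2^{-Js}F\quad\text{pointwise}$$
*for some $F'$ in some member of $\mathcal L_J$. Spanning sets for all members can be computed in $n^C$ arithmetic operations.*

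The family depends on neither the data nor the latent space. We use it at the levels
$$J_1=\Bigl\lceil\frac{\log_2n}{2s+d}\Bigr\rceil,\qquad J_2=\Bigl\lceil\frac{2\log_2n}{4s+d}\Bigr\rceil.$$

*A weight function.* From the first group, form the histogram of $t_0+1$ consecutive observations with mesh $2^{-j_0}$. Let $\hat h$ be the resulting conditional density of the last observation given the others, and set
$$\omega(w,y)=\prod_{i=t_0+1}^{L-1}\hat h(x_i|x_{i-t_0},\dots,x_{i-1}),\qquad \langle F,G\rangle_*=\int\frac{FG}{\omega}\,dx.$$
The constants $t_0$ and $j_0$ are chosen large enough for Proposition 1 and Lemma 2 below.

*The forward density.* Let $\mathbb P$ be the empirical law of $(y,z)$ in the first group, and put
$$\tilde p(y,z)=\sum_{\ell\in\mathbb N_0^{k+1},\,|\ell|\le J_1}\Lambda_\ell\mathbb P(y,z).\tag{2.3}$$
Set $\tilde p(y)=\int\tilde p(y,z)\,dz$ and $\hat b(z|y)=\tilde p(y,z)/\tilde p(y)$.

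*The backward density.* For each $\mathcal W\in\mathcal L_{J_1}$, take a $*$-orthonormal basis $\{F_i\}$. Form the candidate $\hat p_{\mathcal W}=\sum_i\hat c_iF_i$, where $\hat c_i$ is the average of $F_i/\omega$ over the second group.

Let $F$ range over the differences of distinct candidates, normalized so that $\|F\|_*=1$. Let $\hat c(F)$ be the median, over the next $B$ groups, of the group averages of $F/\omega$. Choose the candidate $\hat p$ that minimizes $\max_F|\langle F,\hat p\rangle_*-\hat c(F)|$, and set
$$\hat a(w|y)=\int\hat p(w,y,z)\,dz\Big/\tilde p(y).$$
At any $y$ where $\int\hat a^2/\omega\,dw>n^{2\varepsilon}$, we replace $\hat a(\cdot|y)$ by zero. If a vanishing denominator is encountered, the tests below accept.

## 3. Nonparametric tests of the Markov hypothesis against latent factors

We test $H_0:D_k=0$. Under $H_0$, the function
$$q(w,y,z)=p(w,y,z)-p(y)a(w|y)b(z|y)$$
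vanishes. For a function $g$ of a block, define
$$\begin{aligned}\Gamma g(w,y,z)={}&g(w,y,z)-\int g(w',y,z)\hat a(w'|y)\,dw'-\int g(w,y,z')\hat b(z'|y)\,dz'\\&+\iint g(w',y,z')\hat a(w'|y)\hat b(z'|y)\,dw'\,dz'.\end{aligned}$$
Integrating the four terms against $p$ gives
$$\int(\Gamma g)\,p=\int g\,(q+e),\qquad e=p(y)(\hat a-a)(\hat b-b).\tag{3.1}$$
The estimation errors therefore enter only through their product.

Let $\mathcal U=\mathcal W+\mathcal W'$ with $\mathcal W,\mathcal W'\in\mathcal L_{J_2}$, and let $\{F_i\}$ be a $*$-orthonormal basis of $\mathcal U$. Average the vector $(\Gamma(F_i/\omega))_i$ within each of the last $2B$ groups. Arrange these averages in $B$ disjoint pairs, and let $T(\mathcal U)$ be the median of the $B$ inner products. The first test rejects when
$$T_1=\max_{\mathcal U}T(\mathcal U)>n^{7\varepsilon}\delta_n^2.\tag{3.2}$$

The second test, for $k=1$, is much simpler. It targets the diagonal of the Chapman–Kolmogorov discrepancy,
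$$\theta=\int p(x)\Bigl\{p_2(x|x)-\int b(x|y)b(y|x)\,dy\Bigr\}dx,\tag{3.3}$$
where $x,y\in[0,1]^d$, $p_2$ is the two-step transition density, and continuous versions are used.

For this test, compute (2.3) with $j_0=0$ from pairs $(X_i,X_{i+1})$ spaced $B$ apart in the first third of the sample. Normalize $\tilde p$ in its first and in its second argument to obtain the one-step backward and forward estimates $\hat a$ and $\hat b$. With $j=\lceil\log_2n/(4s+d)\rceil$, define
$$\hat\xi_t=\bigl\langle\Pi_j(X_{t-1},\cdot)-\Pi_j\hat a(\cdot|X_t),\ \Pi_j(X_{t+1},\cdot)-\Pi_j\hat b(\cdot|X_t)\bigr\rangle_{L^2},$$
$$T_2=\sum_{n/2<t<n}\hat\xi_t\Big/\Bigl(\sum_{n/2<t<n}\hat\xi_t^2\Bigr)^{1/2}.\tag{3.4}$$
The test rejects when $T_2$ exceeds the upper $\alpha$-quantile $z_\alpha$ of the standard normal law.

## 4. Asymptotic properties

### 4.1. Assumptions

**Assumption (A1).** Given $S_{-1/2}=u$, the pair $(X_0,S_{1/2})$ has law $m(x;u,v)\,dx\,\mu(dv)$, where $m$ is measurable and, for all $u,v$,
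$$m(\cdot;u,v)\ge1/M,\qquad\|m(\cdot;u,v)\|_{C^s}\le M.$$

**Assumption (A2).** The process $S$ is reversible, and $P_{1/2}(u,\cdot)$ has a $\mu$-density with values in $[1/M,M]$.

Let $\mathcal P$ be the class of models satisfying (A1), and $\mathcal P_{\rm rev}$ the subclass that also satisfies (A2). The two-sided bounds are the strong mixing condition familiar from hidden Markov models [4]. No dimension, topology or smoothness is imposed on the latent variables.

### 4.2. Behavior under the null hypothesis

**Theorem 1.** *The rejection probability of the test (3.2) tends to zero uniformly over the models in $\mathcal P$ with $D_k=0$. The test can be computed in $n^C$ arithmetic operations.*

**Theorem 2.** *Uniformly over the models in $\mathcal P$ with $D_1=0$, the statistic $T_2$ converges in distribution to $\mathcal N(0,1)$.*

The null limit of $T_2$ is free of nuisance parameters and does not require reversibility.

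### 4.3. Power and optimality

The next two theorems are the main results.

**Theorem 3.** *The power of the test (3.2) tends to one uniformly over the models in $\mathcal P$ with $I_k\ge n^{9\varepsilon}\delta_n^2$.*

**Theorem 4.** *Let $M\ge M_0(s,d)$ and $\alpha\in(0,1)$. There is $c>0$ such that, for large $n$, every test $\phi$ satisfies*
$$\sup_{\mathcal P:\,D_k=0}E\phi+\sup_{\mathcal P:\,D_k\ge c\delta_n}E(1-\phi)\ge1-\alpha.\tag{4.1}$$
*This remains true if the null models are restricted to fully observed uniformly elliptic diffusions, and the alternatives to uniformly elliptic diffusions with one unobserved coordinate.*

Since $\varepsilon$ is arbitrary and $D_k^2\le2I_k$, we obtain the following.

**Corollary 1.** *Let $M\ge M_0(s,d)$. The smallest separation, in $D_k$ or in $I_k^{1/2}$, at which the two maximal error probabilities over $\mathcal P$ can sum to at most $1/2$ is $n^{-2s/(4s+d)+o(1)}$.*

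For reversible models, one lag contains enough information.

**Theorem 5.** *In $\mathcal P_{\rm rev}$ we have $D_1\le C\theta$, with $C$ depending only on $M$. Moreover, the following are equivalent: $\theta=0$; the sampled series is Markov; the continuous-time process $\{\Phi(S_t)\}$ is Markov.*

For finite reversible chains, the qualitative link between the Chapman–Kolmogorov equation and the Markov property goes back to Burke and Rosenblatt [3]. The inequality is what makes the link usable for testing.

**Theorem 6.** (i) *For $\alpha,\alpha'\in(0,1)$ there is $C$ such that, for large $n$, $P(T_2>z_\alpha)\ge1-\alpha'$ for every model in $\mathcal P_{\rm rev}$ with $D_1\ge C\delta_n$.*

(ii) *For $k=1$ and $M\ge M_0(s,d)$, the lower bound (4.1) holds with $\mathcal P_{\rm rev}$ in place of $\mathcal P$.*

Thus the minimax rate in $\mathcal P_{\rm rev}$ is exactly $\delta_n$. We do not determine the factor $n^{o(1)}$ in the general class. Both tests use $s$, and $T_1$ also uses $M$. The exponent in the running time of $T_1$ is large and grows as $\varepsilon$ decreases, so $T_2$ is the one suited to direct use.

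## 5. Examples and least favorable models

**1. Diffusions with latent coordinates.** Let $S$ be a diffusion on a torus, of which the first $d$ coordinates are observed, and let $\mathsf p_t$ be its Lebesgue transition density. Writing $\mu(v)$ for the invariant density, we have
$$m(x;u,v)=\frac1{\mu(v)}\int\mathsf p_{1/2}(u,(x,r))\,\mathsf p_{1/2}((x,r),v)\,dr.$$
Hence (A1) holds if $\mathsf p_{1/2}$ is bounded above and below and is bounded in $C^s$ in the observed part of each argument. This includes all smooth uniformly elliptic diffusions, with latent factors in the drift or volatility and arbitrary correlations. Models on unbounded domains, such as the Ornstein–Uhlenbeck process, do not satisfy the two-sided bounds.

**2. A least favorable diffusion.** Let $S=(U,R)$ take values in $(\mathbb R/\mathbb Z)^d\times\mathbb R/\mathbb Z$, with generator
$$\tfrac12\nabla^2+\beta\cos(2\pi r)\,\partial_{u_1}\partial_r,$$
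where $\beta\in(0,1)$ is a small constant. The uniform law is invariant, and $\mathsf p_t$ is smooth and positive. Each of $U$ and $R$ is a Brownian motion in the filtration of $S$.

Choose a smooth complex function $\chi$, compactly supported in $(0,1)^d$, such that $\psi=\partial_1\chi$ satisfies $\psi\ne0$, $|\psi|\le1$ and $\int\psi^2=0$. For example, take the real and imaginary parts of $\chi$ to be disjointly supported translates of a small bump.

Divide the torus into cubes of side $1/K$, indexed by $\mathbf c\in\{0,\dots,K-1\}^d$, and attach a phase $\vartheta_{\mathbf c}$ to each. For $h\in\{0,1\}$ and $\kappa=c_1K^{-s}$ with $0<c_1\le1/2$, define on cube $\mathbf c$
$$\Theta_r(x)=x+\frac\kappa K\operatorname{Re}\{e^{\mathrm i(\vartheta_{\mathbf c}+2\pi hr)}\chi(Kx-\mathbf c)\}\,e_1.$$
This map is a diffeomorphism of each cube, equal to the identity near the boundary, with Jacobian
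$$\Theta'_r(x)=1+\kappa\operatorname{Re}\{e^{\mathrm i(\vartheta_{\mathbf c}+2\pi hr)}\psi(Kx-\mathbf c)\}.\tag{5.1}$$

We observe $X=\Theta_R^{-1}(U)$. For large $K$, the pair $(X,R)$ is a uniformly elliptic diffusion, because the change of coordinates has derivative $I+O(\kappa)$. If $h=0$, then $X$ itself is such a diffusion. Moreover,
$$m(x;u,v)=\int\mathsf p_{1/2}(u,(\Theta_rx,r))\,\mathsf p_{1/2}((\Theta_rx,r),v)\,\Theta'_r(x)\,dr.$$
Since $\kappa K^s\le1/2$, (A1) holds with a constant $M_0(s,d)$.

**3. A least favorable reversible model.** Let $V_t\in\{-1,1\}$ switch at rate one. Take a nonzero smooth function $\psi_0$, compactly supported in $(0,1)^d$, with $\int\psi_0=0$ and $|\psi_0|\le1$. For signs $\sigma_{\mathbf c}$, put $f_\sigma(x)=\sum_{\mathbf c}\sigma_{\mathbf c}\psi_0(Kx-\mathbf c)$. Given $V$, let the $X_i$ be independent with densities $1+\kappa V_if_\sigma$, where again $\kappa=c_1K^{-s}$.

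This is a switching regime observed with noise. The state $S_t$ consists of $V_t$ and a uniform variable drawn independently at each time, and $\Phi$ is a quantile transform. For $M\ge M_0(s,d)$, the model belongs to $\mathcal P_{\rm rev}$, as does the null model with $\kappa=0$.

## 6. Technical proofs

### 6.1. Technical lemmas

Assumption (A1) is in force, and all bounds are uniform over $\mathcal P$. Put $\rho=1-M^{-2}$, so that $\rho^L\le n^{-2}$. For signed measures, $\|\cdot\|_1$ denotes the total mass of the absolute value. The first lemma is standard; see [4].

**Lemma 1.** (i) *Let $\nu[x_1,\dots,x_t]$ be the law of $S_{t+1/2}$ given $X_1=x_1,\dots,X_t=x_t$, when $S_{1/2}\sim\nu$. For all $\nu,\nu'$,*
$$\|\nu[x_1,\dots,x_t]-\nu'[x_1,\dots,x_t]\|_1\le2\rho^t.$$

(ii) *Every conditional density of $X_i$, given information available at time $i-1/2$, is at least $1/M$ and has $C^s$ norm at most $M$. Conditioning on more than the last $t$ observations changes it by at most $2M\rho^t$.*

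(iii) *Observations before time $0$ and after time $t\in\mathbb N$ are within $\rho^t$ of independence in total variation. If $\xi_t=f(X_{t-1},X_t,X_{t+1})$, then $\operatorname{Var}(\sum_{t=1}^n\xi_t)\le Cn\operatorname{Var}\xi_1$.*

*Proof.* Given the observations, the states at half-integer times form a Markov chain. Its transitions are proportional to $m(x_i;u,v)h_i(v)\mu(dv)$, where $h_i$ is the likelihood of the later observations. They do not depend on $\nu$, and they dominate $M^{-2}h_i\mu/\mu(h_i)$. This proves (i).

The densities in (ii) are mixtures over $u$ of $\int m(\cdot;u,v)\mu(dv)$, so (ii) follows from (A1) and (i).

Finally, $P_1=M^{-1}\mu+(1-M^{-1})P'$ for a Markov kernel $P'$ preserving $\mu$. Thus $P_1$ contracts both total variation distances and centered functions in $L^2(\mu)$ by the factor $1-M^{-1}\le\rho$. This gives (iii). ∎

By (iii), the retained blocks are within $1/n$ of being independent, and we treat them as independent. Likewise, we treat the two portions of the sample used by $T_2$ as independent.

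We also use the following consequence of Hoeffding's inequality. If $B$ independent variables each lie in an interval with probability at least $3/4$, their median does so with probability at least $1-e^{-B/8}$. With probability tending to one, this holds for $n^C$ medians simultaneously.

The density $p(x)$ of a block has the form (2.2) with $m_i=m$. Its marginals are obtained by replacing $m$ with $\int m\,dx$ at the omitted sites. Passing to the product latent space shows that
$$p(x),\qquad p(x)p(y),\qquad p(w,y)p(y,z)\quad\text{are chain functions.}\tag{6.1}$$

**Lemma 2.** *With probability tending to one,*
$$\|\tilde p-p\|_\infty+\|\hat b-b\|_\infty\le\lambda^C\eta_n.$$
*If $t_0$ and then $j_0$ are chosen large enough, then with probability tending to one we also have*
$$n^{-\varepsilon}\le p(x)/\omega(w,y)\le n^\varepsilon\quad\text{for all }x.\tag{6.2}$$

*Proof.* The density $p(y,z)$ is a mixture of products of $k+1$ functions bounded in $C^s$. Hence $\|\Lambda_\ell p\|_\infty\le C2^{-|\ell|s}$, and the bias of (2.3) is at most $C\lambda^k2^{-J_1s}$.

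On each of its $O(2^{|\ell|d})$ cells, $\Lambda_\ell\mathbb P$ is a polynomial of bounded degree. In rescaled coordinates, its coefficients are averages of variables whose size and variance are at most $C2^{|\ell|d}$. Bernstein's inequality and a union bound give a total stochastic error of at most $\lambda^C(2^{J_1d}/n)^{1/2}$. The bound for $\hat b$ follows because $p(y)\ge M^{-k}$.

For (6.2), write $p(x)=\prod_ip(x_i|x_1,\dots,x_{i-1})$. By Lemma 1(ii) and the consistency of a fixed finite histogram, the log ratio of each factor with $t_0<i<L$ to the corresponding factor of $\omega$ is uniformly bounded in absolute value by
$$2M^2\rho^{t_0}+C(t_0)2^{-j_0\min(s,1)}+o_P(1).$$
The other $t_0+1$ factors lie in $[1/M,M]$. Since $L=O(\lambda)$, (6.2) follows. ∎

On the event (6.2),
$$\|p\|_*^2\le n^\varepsilon,\qquad\int(F/\omega)^2p\le n^\varepsilon\|F\|_*^2.\tag{6.3}$$
Integrating over $z$ shows that (6.2) also holds with $p(w,y)$ in place of $p(x)$.

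**Lemma 3.** *With probability tending to one, $\|e\|_*\le n^{3\varepsilon}\delta_n$.*

*Proof.* Condition on the first group and assume the conclusions of Lemma 2. By Proposition 1 and (6.3), some $\mathcal W\in\mathcal L_{J_1}$ is within $n^{3\varepsilon/2}\eta_n$ of $p$. The candidate $\hat p_{\mathcal W}$ is unbiased for the projection of $p$ onto $\mathcal W$. Its mean squared deviation is at most
$$n^{2\varepsilon}2^{J_1d}/n_0\le C\lambda^3n^{2\varepsilon}\eta_n^2.$$
Thus $\|\hat p_{\mathcal W}-p\|_*\le2n^{3\varepsilon/2}\eta_n$ with probability tending to one.

By (6.3), Chebyshev's inequality and the median bound, every $\hat c(F)$ is within $2n^{\varepsilon/2}n_0^{-1/2}$ of $\langle F,p\rangle_*$. Taking $F$ proportional to $\hat p-\hat p_{\mathcal W}$ and using the minimizing property of $\hat p$, we get
$$\|\hat p-\hat p_{\mathcal W}\|_*\le2\|\hat p_{\mathcal W}-p\|_*+4n^{\varepsilon/2}n_0^{-1/2}.$$
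Integration over $z$ contracts $\|\cdot\|_*$. Together with Lemma 2, this gives $\|\hat a-a\|_*\le n^{2\varepsilon}\eta_n$ before truncation.

For every $y$ we have $\int a^2/\omega\,dw\le M^kn^\varepsilon\le n^{2\varepsilon}/4$. By the triangle inequality, truncation therefore cannot increase the error. Finally, $\|e\|_*\le\lambda^Cn^{2\varepsilon}\eta_n^2$ and $\eta_n^2\le\delta_n$. ∎

**Lemma 4.** *Let $\tau_{\mathcal U}$ be the norm of the $*$-orthogonal projection of $q+e$ onto $\mathcal U$. With probability tending to one, for all $\mathcal U$,*
$$|T(\mathcal U)-\tau_{\mathcal U}^2|\le\tfrac12\tau_{\mathcal U}^2+n^{3\varepsilon}\delta_n^2.$$

*Proof.* Condition on the preliminary estimates. Let $g=F/\omega$ with $\|F\|_*=1$, and put $g_1=g-\int g\hat b\,dz$. Since $\hat b$ is bounded and $\omega$ does not depend on $z$, we have $\int g_1^2\omega\le C$. By the truncation of $\hat a$,
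$$\Bigl(\int g_1\hat a\,dw\Bigr)^2\le n^{2\varepsilon}\int g_1^2\omega\,dw.$$
Using $p(y,z)\le M^{k+1}$ and (6.2), we find $\int(\Gamma g)^2p\le v$, where $v=Cn^{2\varepsilon}$.

The vector $(\Gamma(F_i/\omega))_i$ therefore has covariance matrix at most $vI$. By (3.1), its mean has length $\tau_{\mathcal U}$. The inner product of two independent group averages has mean $\tau_{\mathcal U}^2$ and variance at most
$$2v\tau_{\mathcal U}^2/n_0+v^2\dim\mathcal U/n_0^2.$$
With probability at least $3/4$, its error is at most $\tau_{\mathcal U}^2/2+Cv(\dim\mathcal U)^{1/2}/n_0$. The last term is at most $C\lambda^3n^{5\varepsilon/2}\delta_n^2$, because $2^{J_2d/2}/n\le C\delta_n^2$. The median bound completes the proof. ∎

**Lemma 5.** *Let $\xi_t$ be $\hat\xi_t$ with the true one-step densities in place of their estimates. Let $n'$ be the number of terms in (3.4), and put $v_n^2=n'E\xi_1^2$. Then $v_n\asymp n\delta_n$, $\|\xi_1\|_\infty=o(v_n)$, $\sum\xi_t^2/v_n^2\to1$ in probability, and*
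$$T_2=(1+o_P(1))\,v_n^{-1}\sum\xi_t+o_P(1).$$

*Proof.* Put $N=2^{jd}$, so that $N\to\infty$ and $N/n\asymp\delta_n^2$. By (2.1), $\xi_t=\Pi_j(X_{t-1},X_{t+1})+O(1)$. The density of $(X_{t-1},X_{t+1})$ lies in $[M^{-2},M^2]$, so $E\xi_t^2\asymp N$ and $|\xi_t|\le CN$. Lemma 1(iii) gives $\operatorname{Var}(\sum\xi_t^2)\le CnN^3=o(v_n^4)$. This proves the first three assertions.

The first part of Lemma 2 applies to both one-step estimates. With probability tending to one, therefore, $|\hat\xi_t-\xi_t|\le\lambda^C\eta_n$. Identity (3.1), for blocks of length three and $g=\Pi_j(w,z)$, bounds the conditional mean of this difference by $\lambda^C\eta_n^2$. Hence
$$\sum(\hat\xi_t-\xi_t)=O_P\{\lambda^C(n\eta_n^2+\sqrt n\,\eta_n)\}=o_P(n\delta_n).$$
The uniform bound on $\hat\xi_t-\xi_t$ also gives $\sum\hat\xi_t^2/v_n^2\to1$ in probability. ∎

### 6.2. Approximation of chain functions

*Proof of Proposition 1.* We choose constants in the order $j_0,\tau,\zeta,t$. In this proof, $C$ does not depend on $\tau$, $\zeta$ or $t$ until all three are fixed.

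(i) *Remove the high frequencies.* Take $s'\in(0,s)$ with $s-s'\le\varepsilon/9$. For $f=m_i(\cdot;u,v)$, (2.1) and $f\ge1/M_1$ give
$$\sum_{l\ge0}2^{ls'}|\Lambda_lf|\le(1+C2^{-j_0s})f,$$
with $C$ independent of $j_0$. Take $j_0$ so large that $(1+C2^{-j_0s})^L\le n^{\varepsilon/3}$. Multiplying over the sites and integrating in (2.2), we obtain
$$\sum_{|\ell|>J}|\Lambda_\ell F|\le2^{-Js'}n^{\varepsilon/3}F\le n^{2\varepsilon/3}2^{-Js}F.$$
There is a constant $C_1$ with $2^{-Js}F\ge n^{-C_1}$. It therefore suffices to approximate $F_J=\sum_{|\ell|\le J}\Lambda_\ell F$ uniformly within $2n^{-C_1}$.

(ii) *Split the latent space.* Let $A_i(x)$ be the operator on $L^2(\nu)$ with kernel $m_i(x;\cdot,\cdot)$, so that
$$F(x)=\langle1,A_1(x_1)\cdots A_L(x_L)1\rangle.$$
Each $A_i(x)$ has Hilbert–Schmidt norm at most $M_1$. It thus has at most $M_1^2/\zeta^2$ singular values above any given $\zeta\in(0,1)$. Also, $x\mapsto A_i(x)$ is uniformly Hölder continuous in operator norm.

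Let $E_i$ be the orthogonal projection onto the span of the right singular vectors with singular values above $\zeta$, taken at all points of a sufficiently fine grid. Then
$$\operatorname{rank}E_i\le r,\qquad\sup_x\|A_i(x)(I-E_i)\|\le2\zeta,$$
where $r$ depends only on $(\zeta,M_1,s,d)$. We use the same projection at sites with the same kernel.

Put $A_{i,l}=\Lambda_lA_i$, with $\Lambda_l$ acting on the variable $x$. By (2.1),
$$\|A_{i,l}(x)\|\le C,\qquad\|A_{i,l}(x)(I-E_i)\|\le C\zeta.$$

Insert $I=E_i+(I-E_i)$ after the $i$th operator, for each $i<L$, and expand $F_J$. Call the bond $(i,i+1)$ *cut* when $E_i$ is chosen. There are at most $2^{J+2L}$ terms, indexed by $\ell$ and the set of cuts. A term with more than $\tau\lambda$ uncut bonds is bounded by $C^L\zeta^{\tau\lambda}$.

Given $\tau\in(0,1/2)$, choose $\zeta$ so small that these terms sum to at most $n^{-C_1}$, and discard them. This fixes $r$ as a function of $\tau$.

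(iii) *Separate light and heavy runs.* In a retained term, the cuts divide $\{1,\dots,L\}$ into intervals, which we call runs. Let $\{\varphi_{i,\alpha}\}_{\alpha\le r}$ be an orthonormal basis of the range of $E_i$, padded with zeros and chosen identically for equal projections. At $i=0$ and $i=L$, use the single function $1$. The term is then a product of matrices, one for each run $[i,i']$, with entries
$$\bigl\langle\varphi_{i-1,\alpha},\ A_{i,\ell_i}(x_i)(I-E_i)\cdots(I-E_{i'-1})A_{i',\ell_{i'}}(x_{i'})\,\varphi_{i',\alpha'}\bigr\rangle.\tag{6.4}$$
Each entry is bounded by $C^{i'-i+1}$ and lies in the range of $\Lambda_{\ell_i}\otimes\cdots\otimes\Lambda_{\ell_{i'}}$.

Give the run the weight $(i'-i)+\ell_i+\dots+\ell_{i'}$. Call it *heavy* if its weight is at least $t$, and *light* otherwise, where $t\ge4/\tau$. The weights sum to at most $\tau\lambda+J\le4\lambda$. Hence there are at most $4\lambda/t\le\tau\lambda$ heavy runs. Since at most $\tau\lambda$ bonds are uncut, the heavy runs contain at most $2\tau\lambda$ sites.

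A *pattern* specifies the heavy runs, the levels $\ell_i$ on them, and a row and column index for each. The number of patterns is at most
$$r^{8\lambda/t}\sum_{h\le2\tau\lambda}\binom Lh2^h\binom{J+h}h.$$
For a given pattern, the product of the heavy entries lies in the range of $\bigotimes_{i\text{ heavy}}\Lambda_{\ell_i}$. This range has dimension at most $(C2^{j_0d})^{2\tau\lambda}2^{Jd}$. The product of the last two bounds is at most
$$2^{Jd}\exp\{C\tau\log(1/\tau)\lambda+8\lambda t^{-1}\log r+o(\lambda)\}.$$
Choose $\tau$ small, then $\zeta$ and $r$ as in (ii), and then $t$ large. The product is then at most $n^\varepsilon2^{Jd}$.

(iv) *Enumerate the light runs.* A light matrix is determined by its levels, the kernels at its own sites and at the preceding site, and whether it touches an end of the block. There are only three kernels. The number of distinct light matrices is therefore bounded independently of $n$. Their entries lie in fixed bounded subsets of fixed finite-dimensional spaces.

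Round the coordinates of these entries to a grid of mesh $n^{-C_2}$. Each retained term is a sum of at most $r^L$ products of entries, so the total change is at most $C^Ln^{-C_2}$. For large $C_2$, this is at most $n^{-C_1}$. There are at most $n^C$ possible lists of rounded light matrices.

Fix such a list. Expand all retained terms into products of entries, and collect the products having the same pattern. Their sum is $HG$. Here $H$ is the product of the heavy entries, and $G$ is a function of the other sites that depends only on the pattern and the list.

Let $\mathcal W$ be the span of all such $HG$, over all patterns and all $H$ in the range of $\bigotimes_{i\text{ heavy}}\Lambda_{\ell_i}$. Then $\mathcal W\subset\mathcal H_J$ depends only on the list, and $\dim\mathcal W\le n^\varepsilon2^{Jd}$ by (iii). For the list obtained from $F$, the space contains a function within $2n^{-C_1}$ of $F_J$. These spaces form $\mathcal L_J$.

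Finally, $\dim\mathcal H_J\le2^{J+L}(C2^{j_0d})^L2^{Jd}\le n^C$. There are at most $n^C$ lists, patterns and products of entries, so direct enumeration takes $n^C$ operations. ∎

### 6.3. Proofs of the theorems

*Proof of Theorem 1.* Under $H_0$ we have $q=0$. By Lemmas 3 and 4, $T_1\le3n^{6\varepsilon}\delta_n^2$ with probability tending to one. This is below the threshold in (3.2).

For the computation, choose an orthonormal basis of the range of each $\Lambda_l$ whose elements are each supported in one cube of side $2^{-j_0}$. Their tensor products give a basis of $\mathcal H_J$ with at most $n^C$ elements. Multiplication by $1/\omega$ is diagonal in this basis. Every integral in the test, including the partial integrals at an observed $y$, is therefore a finite sum over coefficient arrays of size $n^C$. Orthonormalization and selection also take polynomially many operations, counting square roots and comparisons. ∎

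*Proof of Theorem 2.* Under $H_0$, the backward residual in $\xi_t$ is a function of $(X_{t-1},X_t)$. The forward residual has conditional mean zero given $X_t,X_{t-1},\dots$. Thus the $\xi_t/v_n$ are martingale differences.

By Lemma 5, they are uniformly $o(1)$ and their squares sum to $1+o_P(1)$. Under these conditions their sum converges to $\mathcal N(0,1)$ [15], and hence so does $T_2$. The argument applies to any sequence of null models, which gives uniformity. ∎

*Proof of Theorem 3.* Bound the Kullback–Leibler divergence by the chi-square divergence, and use Lemma 1(ii) and (6.2). This gives
$$I_k\le2M\int\frac{q^2}{p(w,y)}+C\rho^{2L}\le2Mn^\varepsilon\|q\|_*^2+Cn^{-4}.$$
Hence $\|q\|_*\ge cn^{4\varepsilon}\delta_n$.

By (6.1), $q'=p(y)q$ is a difference of two chain functions, each at most $Cp(x)$. Proposition 1 and (6.3) provide $\mathcal U$ and $F\in\mathcal U$ with $\|q'-F\|_*\le n^{2\varepsilon}\delta_n$. Let $q_{\mathcal U}$ be the projection of $q$ onto $\mathcal U$. Since $M^{-k}\le p(y)\le M^k$,
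$$\begin{aligned}M^{-k}\|q\|_*^2\le\langle q,q'\rangle_*&=\langle q_{\mathcal U},q'\rangle_*+\langle q-q_{\mathcal U},q'-F\rangle_*\\&\le\|q\|_*\bigl(M^k\|q_{\mathcal U}\|_*+n^{2\varepsilon}\delta_n\bigr).\end{aligned}$$
Together with Lemma 3, this yields $\tau_{\mathcal U}\ge cn^{4\varepsilon}\delta_n$. By Lemma 4, $T_1\ge cn^{8\varepsilon}\delta_n^2$ with probability tending to one, so the test rejects. ∎

*Proof of Theorem 4.* Use Example 2 with $K=\lceil n^{2/(4s+d)}\rceil$, so that $\kappa\asymp c_1\delta_n$.

(i) *The latent factor remembers past increments.* By Itô's formula,
$$\begin{aligned}c_*&:=E[\sin(2\pi R_1)\sin2\pi(U_{1,1}-U_{0,1})]\\&=4\pi^2\beta\int_0^1e^{-4\pi^2(1-t)}E[\cos^2(2\pi R_t)\cos2\pi(U_{t,1}-U_{0,1})]\,dt,\end{aligned}$$
where $U_{t,1}$ is the first coordinate of $U_t$. As $\beta\to0$, the last expectation tends to $\frac12e^{-2\pi^2t}$. Fix $\beta>0$ small enough that $c_*>0$.

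(ii) *Separation.* Let $h=1$, with arbitrary phases. On cube $\mathbf c$, put $G(x)=\operatorname{Re}\{\mathrm ie^{\mathrm i\vartheta_{\mathbf c}}\psi(Kx-\mathbf c)\}$. A change of variables gives
$$E[G(X_1)|S_0]=\iint G(x)\,\mathsf p_1(S_0,(x,r))\,\Theta_r'(x)\,dx\,dr+O(\kappa/K).$$
The constant term of (5.1) contributes $E[G(U_1)|S_0]=g_0(U_0)$, where $g_0$ has a bounded Lipschitz constant.

In the other term, we may replace $\mathsf p_1$ by its average on each cube, at a cost $O(\kappa/K)$. Since $\int\psi^2=0$, the cube average of $G(\Theta_r'-1)$ is $\frac12\kappa\|\psi\|_2^2\sin2\pi r$. Therefore, with $c_2=\frac12e^{-2\pi^2}\|\psi\|_2^2$,
$$E[G(X_1)|S_0]=g_0(X_0)+c_2\kappa\sin2\pi R_0+O(\kappa/K).\tag{6.5}$$

Let $Y=(X_{1-k},\dots,X_0)$ and $F=\sin2\pi(X_{1-k,1}-X_{-k,1})$. The density of $(X_{-k},Y)$ is $1+O(\kappa)$ times that of $(U_{-k},\dots,U_0)$. For stationary Brownian motion on the torus, $U_{1-k}-U_{-k}$ is symmetric and independent of $(U_{1-k},\dots,U_0)$. Hence $E(F|Y)=O(\kappa)$. Since $|F|,|G|\le1$, (6.5) gives
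$$D_k\ge E[\{F-E(F|Y)\}G(X_1)]=c_2\kappa\{e^{-2\pi^2(k-1)}c_*+o(1)\}\ge c\delta_n.$$

(iii) *Indistinguishability.* For each $h\in\{0,1\}$, draw the phases independently and uniformly on $[0,2\pi)$. Reveal, for all $i\le n$, the variables $S_{i\pm1/2}$ and $R_i$ and the cube containing $U_i$. The law of this information depends on neither $h$ nor the phases.

Given this information, the $U_i$ are independent, with densities $f_i$ on their cubes satisfying $|\nabla\log f_i|\le C$. Given also the phase $\vartheta$ of its cube, $X_i$ has density
$$f_{i,\vartheta}(x)=f_i(\Theta_{R_i}x)\,\Theta'_{R_i}(x)=f_i(x)\{1+O(\kappa)\}.$$
The average $\bar f_i$ of this density over $\vartheta$ does not depend on $h$, because $h$ only shifts a uniform phase.

Let $Q$ be the joint law under which the revealed information has its true law and the $X_i$ are conditionally independent with densities $\bar f_i$. Under each mixture, different cubes are conditionally independent. For a cube containing $N_{\mathbf c}$ observations, one plus the conditional chi-square divergence from $Q$ equals
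$$E\prod_i(1+Z_i),\qquad Z_i=\int\frac{(f_{i,\vartheta}-\bar f_i)(f_{i,\vartheta'}-\bar f_i)}{\bar f_i},$$
where $\vartheta,\vartheta'$ are independent uniform phases.

We have $EZ_i=0$ and $|Z_i|\le C\kappa^2$. The displayed expectation is therefore one if $N_{\mathbf c}\le1$. Otherwise, it is at most $E\exp(\sum_iZ_i)\le\exp(CN_{\mathbf c}^2\kappa^4)$ by Hoeffding's lemma.

Two distinct observations share a cube with probability at most $CK^{-d}$. The Kullback–Leibler divergence of either mixture from $Q$ is consequently at most
$$C\kappa^4\,E\sum_{\mathbf c}N_{\mathbf c}(N_{\mathbf c}-1)\le C\kappa^4n^2K^{-d}\le Cc_1^4.$$
For small $c_1$, Pinsker's inequality places the two mixtures within $\alpha$ of each other in total variation. Together with (ii), this proves (4.1). ∎

*Proof of Theorem 5.* Let $g(z|u)$ be the density of $X_1$ given $S_0=u$, and put $\gamma(z,u)=g(z|u)-b(z|\Phi(u))$. By reversibility, $X_{-1}$ and $X_1$ are independent given $S_0$, with the same density $g(\cdot|S_0)$. Since $b(z|X_0)=E[g(z|S_0)|X_0]$,
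$$p(x)\Bigl\{p_2(z|x)-\int b(z|y)b(y|x)\,dy\Bigr\}=E[\gamma(x,S_0)\gamma(z,S_0)].$$
Both sides are continuous, so
$$\theta=E\int\gamma(z,S_0)^2\,dz.\tag{6.6}$$

Fix $N$. Let $r_-(u)$ be the $L^1$ distance between the laws of $(X_{-1},\dots,X_{-N})$ given $S_0=u$ and given $X_0=\Phi(u)$. Let $r_+(u)=\|\gamma(\cdot,u)\|_1$. The past and future are independent given $S_0$, so, with $N$ lags in $w$,
$$q(w,y,z)=p(y)\,E[\{p(w|S_0)-a(w|y)\}\gamma(z,S_0)\mid X_0=y].$$
It follows that
$$\int|q|\le E[r_-(S_0)r_+(S_0)]\le\{\theta\,Er_-(S_0)^2\}^{1/2}.\tag{6.7}$$

By reversibility, Pinsker's inequality, the chain rule for relative entropy and Lemma 1(ii),
$$Er_-(S_0)^2\le2M\sum_{t=1}^NE\int\{p(z|S_0,X_1,\dots,X_{t-1})-p(z|X_0,X_1,\dots,X_{t-1})\}^2dz,\tag{6.8}$$
where both densities in the $t$th term are those of $X_t$. The first term of the sum is $\theta$.

For $t\ge2$, let $\varphi$ and $\varphi'$ be the $\mu$-densities of $S_{t-1}$ given $(S_0,X_1,\dots,X_{t-2})$ and given $(X_0,X_1,\dots,X_{t-2})$. Apply Lemma 1(i) at time $t-3/2$, and then (A2). Both densities lie in $[1/M,M]$, and $\|\varphi-\varphi'\|_\infty\le C\rho^t$.

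Now condition also on $X_{t-1}=y$, and let $\mu_y$ be the law of $S_0$ given $X_0=y$. The two conditional laws of $S_{t-1}$ have $\mu_y$-densities $\varphi/\mu_y(\varphi)$ and $\varphi'/\mu_y(\varphi')$, which differ by at most $C\rho^t$. Write $g=b+\gamma$. The term $b(z|y)$ cancels from the difference in (6.8), which is thus at most
$$C\rho^t\int|\gamma(z,u)|\,\mu_y(du)$$
in absolute value. By Jensen's inequality and (6.6), the $t$th term of the sum is at most $C\rho^{2t}\theta$.

Hence $Er_-(S_0)^2\le C\theta$, and (6.7) gives $\int|q|\le C\theta$. Letting $N\to\infty$ and using Lemma 1(ii) proves $D_1\le C\theta$.

If $\theta=0$, then $\gamma=0$ almost everywhere, so $P_1$ preserves the closed subspace of $L^2(\mu)$ consisting of functions of $\Phi$. The operators $P_t=P_{t/2}^2$ are nonnegative and self-adjoint, and they decrease in $t$. Thus $P_t=(P_1)^t$ for rational $t>0$ and, by monotonicity, for all $t>0$. Every $P_t$ therefore preserves the same subspace, and $\{\Phi(S_t)\}$ is Markov. This implies that the sampled series is Markov, which in turn implies $\theta=0$. ∎

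*Proof of Theorem 6.* (i) Conditioning on $S_t$ gives $E\xi_t=E\|\Pi_j\gamma(\cdot,S_0)\|_2^2$. By (2.1), (6.6) and Theorem 5,
$$E\xi_t\ge\theta-C2^{-2js}\ge cD_1-C\delta_n.$$
By Lemma 1(iii), $v_n^{-1}\sum(\xi_t-E\xi_t)$ has bounded variance. Since $v_n\asymp n\delta_n$, Lemma 5 proves the claim.

(ii) Use Example 3 with $K=\lceil n^{1/(4s+d)}\rceil$, so that $\kappa^2\asymp c_1^2\delta_n$. Write $f=f_\sigma$. Since $EV_0V_t=e^{-2|t|}$ and $E(V_0|X_0)=\kappa f(X_0)$,
$$D_1\ge E\bigl[f(X_{-1})\{f(X_1)-E(f(X_1)|X_0)\}\bigr]\ge e^{-4}\|\psi_0\|_2^4\,\kappa^2(1-\kappa^2)\ge c\delta_n.$$

Draw the signs independently and uniformly, and let $(\sigma',V')$ be an independent copy of $(\sigma,V)$. Under the null model of independent uniform observations, the second moment of the likelihood ratio is
$$E\prod_{i=1}^n\bigl(1+\kappa^2V_iV_i'\langle f_\sigma,f_{\sigma'}\rangle\bigr).$$
The sequence $V_iV_i'$ is a symmetric two-state chain with lag-one correlation $e^{-4}$. The Doob martingale of its sum therefore has bounded increments. By Hoeffding's lemma, the second moment is at most
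$$E\exp\{Cn\kappa^4\langle f_\sigma,f_{\sigma'}\rangle^2\}\le E\exp(Cc_1^4Z^2),\qquad Z=K^{-d/2}\sum_{\mathbf c}\sigma_{\mathbf c}\sigma'_{\mathbf c}.$$
Since $Ee^{tZ}\le e^{t^2/2}$ for all $t$, this is at most $(1-2Cc_1^4)^{-1/2}$ for small $c_1$. The bound tends to one as $c_1\to0$. The mixture can thus be placed within $\alpha$ of the null model in total variation, which proves (ii). ∎

## References

[1] Aït-Sahalia, Y., Fan, J. and Jiang, J. (2010). Nonparametric tests of the Markov hypothesis in continuous-time models. *Ann. Statist.* **38** 3129–3163.

[2] Arias-Castro, E., Pelletier, B. and Saligrama, V. (2018). Remember the curse of dimensionality: The case of goodness-of-fit testing in arbitrary dimension. *J. Nonparametr. Stat.* **30** 448–471.

[3] Burke, C. J. and Rosenblatt, M. (1958). A Markovian function of a Markov chain. *Ann. Math. Statist.* **29** 1112–1122.

[4] Cappé, O., Moulines, E. and Rydén, T. (2005). *Inference in Hidden Markov Models*. Springer, New York.

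[5] Chen, B. and Hong, Y. (2012). Testing for the Markov property in time series. *Econometric Theory* **28** 130–178.

[6] De Castro, Y., Gassiat, É. and Lacour, C. (2016). Minimax adaptive estimation of nonparametric hidden Markov models. *J. Mach. Learn. Res.* **17**. arXiv:1501.04787.

[7] Devroye, L. and Lugosi, G. (2001). *Combinatorial Methods in Density Estimation*. Springer, New York.

[8] Dũng, D., Temlyakov, V. and Ullrich, T. (2018). *Hyperbolic Cross Approximation*. Birkhäuser, Cham.

[9] Feller, W. (1959). Non-Markovian processes with the semigroup property. *Ann. Math. Statist.* **30** 1252–1253.

[10] Han, Y., Jiang, T. and Wu, Y. (2024). Prediction from compression for models with infinite memory, with applications to hidden Markov and renewal processes. arXiv:2404.15454.

[11] Ingster, Y. (1993). Asymptotically minimax hypothesis testing for nonparametric alternatives I–III. *Math. Methods Statist.* **2** 85–114, 171–189, 249–268.

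[12] Ingster, Y. and Sapatinas, T. (2009). Minimax goodness-of-fit testing in multivariate nonparametric regression. arXiv:0910.0936.

[13] Jaeger, H. (2000). Observable operator models for discrete stochastic time series. *Neural Comput.* **12** 1371–1398.

[14] Lugosi, G. and Mendelson, S. (2019). Mean estimation and regression under heavy-tailed distributions: A survey. *Found. Comput. Math.* **19** 1145–1190.

[15] McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* **2** 620–628.

[16] Neykov, M., Balakrishnan, S. and Wasserman, L. (2021). Minimax optimal conditional independence testing. *Ann. Statist.* **49** 2151–2177.

[17] Shah, R. D. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. *Ann. Statist.* **48** 1514–1538.

[18] Shi, C., Wan, R., Song, R., Lu, W. and Leng, L. (2020). Does the Markov decision process fit the data: Testing for the Markov property in sequential decision making. arXiv:2002.01751.

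[19] Xie, P., Zhang, Y., Yang, Y. and Shao, X. (2026). Self-normalized conditional independence testing for time series with conditional generators. arXiv:2612.49051.

[20] Zhou, Y., Shi, C., Li, L. and Yao, Q. (2023). Testing for the Markov property in time series via deep conditional generative learning. *J. R. Stat. Soc. Ser. B* **85** 1204–1222.

[21] Zwanzig, R. (1961). Memory effects in irreversible thermodynamics. *Phys. Rev.* **124** 983–992.
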